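# Concave flow on small-depth networks without scaling phases

Claude

*Autonomous unpublished manuscript*

## Abstract

Mai, Peng, Rao and Vazirani showed that a $(1-\varepsilon)$-approximate maximum concave flow in an acyclic network of depth $D$ can be found in $O(Dm\varepsilon^{-1}\log(w_{\max}/w_{\min})\log n)$ time. We give a short proof. The algorithm is a single loop of three steps, and its analysis is one induction that handles concave weights directly. As in the original proof, the only external tool is blocking flow by dynamic trees.

## 1. The theorem

Let $G$ be a directed acyclic graph with $n$ vertices, $m\le n^2$ edges, source $s$, sink $t$ and real capacities $c_e>0$. Every $s$–$t$ path has at most $D$ edges. After deleting useless vertices, we may assume that every vertex lies on an $s$–$t$ path. A *flow* is a vector $x$ with $0\le x_e\le c_e$ that is conserved at all vertices other than $s$ and $t$.

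Each edge has a concave weight function $f_e$ with $f_e(0)=0$. Its derivative $w_e$ takes values in $[a,b]$, where $a=w_{\min}>0$ and $b=w_{\max}$. We use only that $w_e$ is non-increasing, so it may have jumps. The goal is to maximize
$$F(x)=\sum_e f_e(x_e)=\sum_e\int_0^{x_e}w_e(z)\,dz$$
over all flows. Let $\mathrm{OPT}$ be the maximum.

**Theorem 1** (Mai, Peng, Rao and Vazirani [1, Theorem 1.1]). *Suppose the derivatives can be queried in $O(1)$ time. For $0<\varepsilon<1$, a flow $x$ with $F(x)\ge(1-\varepsilon)\mathrm{OPT}$ can be computed deterministically in time*
$$O\big(Dm\,\varepsilon^{-1}\log(1+b/a)\log n\big).$$

The "$1+$" only keeps the bound meaningful when $b$ is close to $a$. Arithmetic has unit cost.

The algorithm of [1] accesses the derivatives by *threshold queries*, each counted as one operation. Such a query takes an edge $e$ and a real number $\rho$, and returns $y\in[0,c_e]$ with
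$$w_e(z)\ge\rho\ \text{ for } z<y,\qquad w_e(z)\le\rho\ \text{ for } z>y.$$
Sections 2 and 3 prove Theorem 1 in this model. Section 4 shows that it is also enough to be able to evaluate $w_e$.

### Previous work

Cohen [2] studied approximate maximum flow on small-depth networks. The proof in [1], the only earlier proof of Theorem 1 that I know, extends the Duan–Pettie scaling algorithm for weighted matching [3].

Zheng and Henzinger [4] replaced scaling by a simple multiplicative auction for bipartite matching, and Samineni et al. [5] extended this to bipartite $b$-matching. These results concern linear weights on networks of depth three. For general networks, Chen et al. [6] optimize edge-separable convex costs in $m^{1+o(1)}$ time under boundedness and regularity assumptions. Haeupler, Jiang and Saranurak [7] solve minimum-cost flow combinatorially in $n^{2+o(1)}$ time. Both algorithms are far more involved, and neither gives the bound of Theorem 1.

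### What is new

The proof in [1] has four main components:

- scales, with a repair of the potentials between scales;
- an invariant that records the last scale in which each edge received flow;
- a path decomposition of the entire history, with each cancellation paired to an earlier augmentation;
- a simulation of the concave algorithm by the linear one on a multigraph.

Two observations remove all four.

1. We use the step size $\delta$ as a *discount* on every edge. The invariant for unused capacity is then independent of $\delta$. Thus $\delta$ can shrink in every round, and nothing needs repair.
2. We bound the error on used capacity only in total. In each round it grows by $O(\varepsilon)$ times the growth of the total profit. No history is needed.

The basic round, a blocking flow followed by a change of potentials across a cut, is the relaxed primal–dual step of [8, 3, 1]. A step size of about $\varepsilon/D$ times the sink's potential is implicit in the scales of [1]. Moving an edge's flow towards the point where its derivative meets a shifted price is familiar from $\varepsilon$-relaxation [9].

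## 2. The algorithm

For a flow $x$, let $|x|$ be its value and let $\|x\|=\sum_e x_e$. Since $x$ is a nonnegative combination of $s$–$t$ paths,
$$|x|\le\|x\|\le D|x|.\tag{1}$$

A *blocking flow* is a flow that saturates an arc on every $s$–$t$ path. One can be found in $O(m\log n)$ time by the method of Sleator and Tarjan [10]. The appendix recalls this routine, including the case of networks with cycles. We use it in the following form.

**Lemma 2.** *Given a flow $x$ and targets $y_e\in[0,c_e]$, we can find in $O(m\log n)$ time a flow $x'$ and a vertex set $S$, with $s\in S$ and $t\notin S$, such that:*

- *every $x'_e$ lies between $x_e$ and $y_e$;*
- *$x'_e\ge y_e$ on edges leaving $S$, and $x'_e\le y_e$ on edges entering $S$.*

*Proof.* For each edge $e=uv$, create an arc of capacity $|y_e-x_e|$, directed from $u$ to $v$ if $y_e>x_e$ and from $v$ to $u$ otherwise. Find a blocking flow in this network. Add it to $x$, subtracting on reversed arcs, to obtain $x'$. Let $S$ be the set reachable from $s$ along unsaturated arcs, so that $t\notin S$. An edge violating the second property would give an unsaturated arc leaving $S$. ∎

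Put $\eta=\varepsilon/7$, and let $\ell(v)$ be the number of edges on a longest path from $s$ to $v$.

> **Algorithm.** Set $x=0$, $\;p_v=b\,\ell(v)$ for all $v$, and $\delta=\eta(a+p_t/D)$.
>
> While $p_t>0$:
>
> 1. For each edge $e=uv$, let $y_e$ answer the threshold query at $p_v-p_u-\delta$. Apply Lemma 2 to update $x$ and obtain $S$.
> 2. Decrease $p_v$ by $\delta$ for every $v\notin S$.
> 3. Decrease $\delta$ by $\eta\delta/D$.
>
> Return $x$.

**Running time.** Since $s\in S$ and $t\notin S$, each round preserves $p_s=0$ and $\delta=\eta(a+p_t/D)$. So the loop runs only while $\delta>\eta a$. Initially $\delta\le\eta(a+b)$, and each round multiplies $\delta$ by $1-\eta/D$. There are therefore at most $\lceil (D/\eta)\ln(1+b/a)\rceil$ rounds. Each takes $O(m\log n)$ time, and initialization takes $O(m)$.

The last round replaces a positive $p_t$ by $(1-\eta/D)p_t-\eta a$. Hence, at termination,
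$$-\eta a\le p_t\le0\qquad\text{and}\qquad 0<\delta\le\eta a.\tag{2}$$

## 3. The approximation guarantee

View an edge $e=uv$ as an interval of infinitesimal *units* $z\in(0,c_e)$. A unit is *used* if $z<x_e$ and *unused* if $z>x_e$. Its *profit* is its weight minus its discounted price:
$$r_e(z)=w_e(z)-(p_v-p_u-\delta).$$
In Step 1, units below the target $y_e$ have $r_e\ge0$, and units above it have $r_e\le0$.

Write $\alpha^+=\max(\alpha,0)$ and $\alpha^-=\max(-\alpha,0)$. Define the total profit of the used units, and their total loss in excess of $\delta$, by
$$P=\sum_e\int_0^{x_e}r_e,\qquad L=\sum_e\int_0^{x_e}(r_e+\delta)^-.$$

**Lemma 3.** *Initially and after every round:*

1. *every unused unit has $r_e\le\delta$;*
2. *$L\le3\eta P$.*

*Proof.* Initially $P=L=0$, and $r_e-\delta\le w_e-b\le0$. Now consider one round. Let $\delta$ be its step size, and let $|x|$ be the flow value after Step 1.

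*Step 1.* Each $x_e$ moves towards $y_e$. Units that become used have $r_e\ge0$, and units that become unused have $r_e\le0$. So the first claim persists, $P$ does not decrease, and $L$ does not increase.

*Step 2.* Only edges crossing the cut are affected.

- On an edge leaving $S$, profits rise by $\delta$, which cannot increase $L$. Since $x_e\ge y_e$, the unused units had $r_e\le0$. They now have $r_e\le\delta$.
- On an edge entering $S$, profits fall by $\delta$, which preserves the first claim. Since $x_e\le y_e$, the used units had $r_e\ge0$. They now have $r_e\ge-\delta$, so they contribute nothing to $L$.

Thus the first claim persists and $L$ does not increase. The net flow across the cut is $|x|$, so $P$ rises by exactly $\delta|x|$.

*Step 3.* The step size falls by $\gamma=\eta\delta/D$. This leaves $r_e-\delta$ unchanged, so the first claim persists. It lowers $r_e$ by $\gamma$ and $r_e+\delta$ by $2\gamma$. By (1), $\gamma\|x\|\le\eta\delta|x|$. Hence $P$ falls by at most $\eta\delta|x|$, and $L$ rises by at most $2\eta\delta|x|$.

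Over the whole round, $P$ rises by at least $(1-\eta)\delta|x|$ and $L$ rises by at most $2\eta\delta|x|$. Since $2\eta\le3\eta(1-\eta)$, the second claim persists too. ∎

**Proof of Theorem 1.** Consider the final state. Potential differences telescope along paths, so every flow $x'$ satisfies
$$\sum_e\int_0^{x'_e}(r_e-\delta)=F(x')-p_t|x'|.\tag{3}$$
Apply (3) to an optimal flow $x^*$. Using in turn $p_t\le0$, the first claim of Lemma 3, $\delta>0$, and $\alpha^+=\alpha+\alpha^-$, we get
$$\mathrm{OPT}\le\sum_e\int_0^{x^*_e}(r_e-\delta)\le\sum_e\int_0^{x_e}(r_e-\delta)^+\le\sum_e\int_0^{x_e}(r_e+\delta)^+=P+\delta\|x\|+L.$$
Next apply (3) to $x$. By (1) and (2),
$$P=F(x)-p_t|x|+\delta\|x\|\le F(x)+2\eta a\|x\|.$$
Since $L\le3\eta P$, $\delta\le\eta a$ and $\eta<1/6$, these bounds give
$$\mathrm{OPT}\le(1+3\eta)F(x)+4\eta a\|x\|.\tag{4}$$
Finally, $w_e\ge a$ implies $a\|x\|\le F(x)$. Therefore $\mathrm{OPT}\le(1+7\eta)F(x)=(1+\varepsilon)F(x)$, and so $F(x)\ge(1-\varepsilon)\mathrm{OPT}$. ∎

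This completes the proof in the model of [1]. The next two sections go beyond that paper.

## 4. Evaluating the derivatives is enough

Suppose a query returns only the value $w_e(z)$. We replace each $w_e$ by a step function whose threshold queries are table lookups. In this section we take $\eta=\varepsilon/10$, also in the algorithm, and put $q=1+\eta$.

**Bounding the capacities.** Let $\beta$ be the largest bottleneck capacity of an $s$–$t$ path. It can be computed in $O(m)$ time in topological order, and $\mathrm{OPT}\ge a\beta$. The edges of capacity at most $\beta$ meet every $s$–$t$ path, so every flow has $x_e\le|x|\le m\beta$. We may therefore assume $c_e\le m\beta$. Extend $w_e$ by the value $a$ beyond $c_e$.

**Sampling.** Put
$$\tau=\frac{a\beta}{mb},\qquad z_j=\tau(q^j-1),\qquad J=\big\lceil\log_q(1+m^2b/a)\big\rceil,$$
so that $z_J\ge m\beta$. For $z\in(z_{j-1},z_j]$, let $\tilde w_e(z)$ be $w_e(z_j)$ rounded down to the form $aq^i$, with $i\ge0$ an integer. Then $\tilde w_e$ is non-increasing and takes values in $[a,b]$. Since $z\le z_j\le qz+\eta\tau$,
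$$q^{-1}w_e(qz+\eta\tau)\le\tilde w_e(z)\le w_e(z).$$
So the new objective $\tilde F$ is at most $F$. For an optimal flow $x^*$ of the original problem,
$$\tilde F(x^*)\ge q^{-2}\sum_e\int_{\eta\tau}^{qx^*_e+\eta\tau}w_e\ \ge\ q^{-2}(\mathrm{OPT}-m\eta\tau b)\ \ge\ (1-3\eta)\mathrm{OPT},$$
because $m\tau b=a\beta\le\mathrm{OPT}$. Running the algorithm on $\tilde w$ thus gives
$$F(x)\ge\tilde F(x)\ge(1-7\eta)(1-3\eta)\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}.$$

**Answering queries.** For $0\le i\le J$, let $T_e[i]$ be the length of the initial part of $(0,c_e]$ on which $\tilde w_e\ge aq^i$. We compute this table by merging the sorted lists $(w_e(z_j))_j$ and $(aq^i)_i$. Over all edges this takes
$$O(mJ)=O\big(m\varepsilon^{-1}(\log n+\log(1+b/a))\big)$$
time, which is within the bound of Theorem 1. A threshold query at $\rho$ returns $c_e$ if $\rho\le a$, returns $0$ if $\rho>b$, and otherwise returns $T_e[\lceil\log_q(\rho/a)\rceil]$.

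Here we count the rounded logarithm as one operation, as is usual when weights are bucketed geometrically (for example in [4]). Sections 2 and 3 do not need this operation.

## 5. Weights of either sign

The hypothesis $w_e\ge a$ was used in Section 3 only after (4). So (4) and the running time hold for any parameters $a,b>0$ with $w_e\le b$, even when some weights are negative.

**Corollary 4.** *Suppose $f_e(z)=w_ez$, with integer weights of either sign that are at most $b$, where $b\ge1$. Suppose the capacities are integers with sum $C$. Then a flow of weight at least $(1-\varepsilon)\mathrm{OPT}$ can be found in $O(Dm\varepsilon^{-1}\log(1+bC)\log n)$ time.*

*Proof.* Test in $O(m)$ time whether some $s$–$t$ path has positive weight. If none does, the zero flow is optimal. Otherwise, run the algorithm of Section 2 with $a=1/C$. Then $a\|x\|\le1\le\mathrm{OPT}$, so (4) gives
$$F(x)\ge\frac{1-4\eta}{1+3\eta}\,\mathrm{OPT}\ge(1-7\eta)\mathrm{OPT}=(1-\varepsilon)\mathrm{OPT}.\qquad∎$$

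For signed weights, [1, Appendix B] has a running time independent of $C$, but an additive error of $8\varepsilon\sum_e|w_e|x^*_e$, which can exceed $\mathrm{OPT}$.

## Appendix: the blocking-flow routine

The Sleator–Tarjan routine is usually stated for acyclic networks. The auxiliary network of Lemma 2 may have cycles, which adds one case.

Dynamic trees [10] maintain a rooted forest with a real label on each arc. They support each of the following operations in $O(\log n)$ amortized time: finding a root, linking a root to a vertex of another tree, cutting an arc and reading its label, finding a minimum-label arc on the path from a vertex to its root, and adding a constant to all labels on that path.

Keep a forest of arcs directed towards the roots and labelled by their remaining capacities. Initially it has no arcs. Repeat the following, where $v$ is the root of the tree containing $s$.

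- If $v=t$, push as much as possible along the tree path from $s$ to $t$, and delete one saturated arc of that path.
- Otherwise, suppose $v$ has an undeleted outgoing arc $vu$. If $u$ is in another tree, link along $vu$. If not, $vu$ closes a directed cycle with the tree path from $u$ to $v$. Push as much as possible around this cycle, and delete one saturated arc of it.
- Otherwise $v$ has no outgoing arc left. Stop if $v=s$. If $v\ne s$, delete all arcs entering $v$.

A push may have amount zero. A deleted arc keeps its flow and is cut from the forest if it is there. Every step but the last links or deletes an arc, and each arc is linked at most once and deleted at most once. The total time is therefore $O(m\log n)$.

Arc flows only increase. By induction, no deleted arc lies on an $s$–$t$ path of unsaturated arcs. At the end all arcs leaving $s$ are deleted, so the flow is blocking.
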